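\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bd}{\mathbf d}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
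\DeclareMathOperator{\ch}{ch}

\title{The residue formula for Higgs bundles of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus $g\ge 2$. We prove an
iterated residue formula, valid in every rank $n$, for all
$\CC^*$-equivariant tautological intersection numbers on the moduli space
$\cH(c)$ of strongly parabolic Higgs bundles with a full flag at one point,
and on the moduli space $\cH(n,d)$ of Higgs bundles of coprime rank and
degree. Each pole gives the contribution of one type of fixed point. We
deduce a residue form of the equivariant Verlinde formula for $SL(n)$, and a
formula for the intersection numbers of the fixed loci themselves. Residue
formulas for these Higgs moduli spaces were previously known in ranks two and
three.
\end{abstract}

\section{Introduction}

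Let $C$ be a smooth complex projective curve of genus $g\ge2$ with a marked
point $o$. Let $\cH(n,d)$ be the moduli space of stable trace-free Higgs
bundles of rank $n$ with fixed determinant of degree $d$ coprime to $n$. Let
$\cH(c)$ be the corresponding space of strongly parabolic Higgs bundles with a
full flag at $o$ and generic weights $c$. These spaces are not compact, but
the fixed locus of the action of $\TT=\CC^*$ scaling the Higgs field is
compact, so equivariant classes can be integrated by localization. In this
paper we express the integral of every tautological class as a finite sum of
iterated residues of explicit functions, for all $n$, all $g$ and all generic
$c$ (Theorems \ref{t:par} and \ref{t:cop}). The residues are taken at points
indexed by the ordered partitions of $\{1,\dots,n\}$, with at most $(n-1)!$
terms at each point. We also obtain the equivariant Verlinde numbers (Theorem
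\ref{t:ver}) and the intersection numbers of the fixed loci, which are moduli
spaces of chains of arbitrary length and ranks (Theorem \ref{t:fix}).

For stable bundles, the intersection numbers were predicted by Witten \cite{W}
and computed as iterated residues by Jeffrey and Kirwan \cite{JK}. For Higgs
bundles, Moore, Nekrasov and Shatashvili \cite{MNS} predicted the equivariant
volume as a sum over the solutions of Bethe equations. The equivariant
Verlinde formula of Gukov and Pei \cite{GP}, proved in \cite{AGP,HL} using
\cite{TW}, is a sum of the same kind. It holds in every rank, but its
summation points are given only implicitly. An explicit analogue of the
Jeffrey--Kirwan formula was found in rank two by Chiarello, Hausel and Szenes
\cite{CHS}. Trapeznikova \cite{Tr} has recently obtained residue formulas for
Euler characteristics on $\cH(c)$ in ranks two and three, and has shown there
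that the poles correspond to the types of fixed points. These proofs evaluate
the fixed loci one kind at a time, as moduli of bundles, symmetric products
and moduli of triples. The case $n\ge4$, where more general chains appear, was
left open.

Our proof treats all chains at once. With a full flag, a general wall in the
space of weights corresponds to a splitting into just two summands. We let the
weights range over a whole affine space, and normalize the integrals so that
integration along a flag fibration carries them unchanged from one alcove to
the next. Translating the weights by a root then multiplies the integrand by
an explicit function. If the root joins the top of a chain to its bottom, this
function is nilpotent on the moduli space, and so the integral is determined
by the walls crossed during a single translation. Integration along the flag
fibration was used for bundles with small weights by Jeffrey \cite{J}. The
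combination of wall-crossing with Hecke symmetry is due to Szenes and
Trapeznikova \cite{ST} (see also \cite{Mo}), and we follow their method for
chains with a single term.

Section 2 recalls the moduli spaces, the wall-crossing formula and a theorem
of Szenes. Section 3 introduces the normalized integrals and describes how
they depend on the weights. The residue formulas are proved in Section 4: for
$\cH(c)$ in Section 4.1, for $\cH(n,d)$ in Section 4.2, and for Verlinde
numbers and fixed loci in Section 4.3.

\section{Review of results on moduli spaces and residues}

Write $K$ for the canonical bundle of $C$, $\omega\in H^2(C)$ for the class of
a point, and $\pi$ for projection along $C$. Let $t$ be the standard character
of $\TT$ and $u=c_1(t)$. We specialize $u$ to a nonzero complex number. Put
\[
\ft=\CC^n/\CC(1,\dots,1),\qquad x_{ij}=x_i-x_j,\qquad
\bar x=\frac1n\sum_i x_i,\qquad \Delta=\prod_{i<j}x_{ij}.
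\]
For $c\in\RR^n$ and $A\subset\{1,\dots,n\}$ put $c_A=\sum_{i\in A}c_i$. We call
$c$ \emph{regular on $S$} if $c_S\in\ZZ$ and $c_A\notin\ZZ$ for every nonempty
proper subset $A$ of $S$.

Let $c$ be regular on $\{1,\dots,n\}$, with $c_1>\dots>c_n>c_1-1$. A point of
$\cH(c)$ consists of a bundle $V$ with fixed determinant of degree $\sum c_i$,
a flag $V_o=F^1\supset\dots\supset F^{n+1}=0$, and a trace-free map
$\phi:V\to V\otimes K(o)$ whose residue sends $F^i$ into $F^{i+1}$. It is
required to be stable for the parabolic degree $\deg V-\sum c_i$. We put
$L_i=F^i/F^{i+1}$.

\begin{theorem}[\cite{N,Si,Y1,Y2}]\label{t:mod}
The spaces $\cH(c)$ and $\cH(n,d)$ are smooth and quasi-projective, with
tangent bundles given by the trace-free deformation complexes. Their
$\TT$-fixed loci are projective. The fixed points are the stable objects with
a decomposition $V=V^0\oplus\dots\oplus V^r$ into nonzero summands, compatible
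with the flag, such that $\phi$ lowers the superscript by one.
\end{theorem}

A \emph{type} is a surjection $p:\{1,\dots,n\}\to\{0,\dots,r\}$ for some $r$.
Let $\cH(c)^p$ be the part of the fixed locus where $L_i$ belongs to $V^{p_i}$
for every $i$, and let $N^p$ be its normal bundle. By definition
\[
\int_{\cH(c)}f=\sum_p\int_{\cH(c)^p}\frac{f}{e(N^p)},
\]
and similarly for $\cH(n,d)$.

We also write $V$ for a universal bundle, and $x_i=c_1(L_i)$. A symmetric
function $Q$ on $\ft$ can be evaluated on the Chern roots of $V$, and the
result does not depend on the choice of $V$. Its K\"unneth components are
\[
Q(x),\qquad Q^\gamma=\int_CQ(V)\gamma\quad(\gamma\in H^1(C)),\qquad
[Q]=\int_CQ(V).
\]
The \emph{tautological classes} are the polynomials in these classes and the
$x_{ij}$. We shall integrate
\begin{equation}\label{e:class}
F(x)\,\eta\,e^{[Q]},
\end{equation}
where $F$ is a function on $\ft$ and $\eta$ is a finite product of classes
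$P^\gamma$. Taking $Q=\sum s_kQ_k$ and differentiating in the $s_k$ gives all
tautological classes.

On $\cH(c)^p$ the Chern roots of $V^\ell$ have the form
$\ell u+\text{nilpotent}$. There \eqref{e:class} makes sense whenever $F$, $Q$
and the $P$ are holomorphic germs at $pu\in\ft$, with $Q$ and the $P$
invariant under the permutations preserving $p$.

We use the following standard form of the wall-crossing formula \cite{GK,Th}.

\begin{prop}\label{p:vgit}
Let $\mathfrak X$ be a smooth quotient stack with a projective good quotient.
Suppose that its closed points have trivial stabilizers, except along a smooth
locus $Z$ where the stabilizer is $\CC^*$. Suppose that this group acts with
weights $\pm1$ on the normal bundle $N=N_+\oplus N_-$, and with weight one on
some line bundle $L$ on $\mathfrak X$. Let $X_\pm\supset\PP(N_\pm)$ be the two
quotients obtained by perturbing the linearization by small multiples of $L$.
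Then for $f\in H^*(\mathfrak X)$,
\[
\int_{X_+}f-\int_{X_-}f=\Res_{y=0}\int_Z\frac f{e(N)},
\]
where $y$ is the equivariant parameter of the stabilizer.
\end{prop}

\begin{proof}
The master space of \cite{Th}, a quotient of $\PP(L\oplus\cO)$, is smooth and
projective. It has a $\CC^*$-action whose fixed loci are the divisors $X_\pm$
and the locus $Z$, the latter with normal bundle $N$. Apply the localization
formula to $f$ and take the coefficient of $y^{-1}$.
\end{proof}

Adding a nilpotent class to $y$ does not change this residue.

\begin{definition}\label{d:split}
Let $S$ have $m$ elements. Suppose that an ordered pair $(a,b)$ of distinct
elements has been chosen in every subset $A\subset S$ with $|A|\ge2$. A
\emph{splitting} $\tau$ of $S$ is obtained as follows. Begin with the list
$(S)$. Cut the leftmost set $A$ having more than one element into two sets
$A'\ni a$ and $A''\ni b$, and put $A',A''$ in its place. Repeat until only
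singletons remain.
\end{definition}

The pairs $(a_k,b_k)$, $1\le k<m$, used in $\tau$ form a spanning tree of $S$.
Hence the vectors $e_{a_k}-e_{b_k}$ are a basis of the root lattice of $S$. If
$c$ is regular on $S$, there is therefore a unique vector
\begin{equation}\label{e:d}
\bd_\tau(c)=c+\sum_ks_k(e_{a_k}-e_{b_k}),\qquad 0<s_k<1,
\end{equation}
whose coordinates in $S$ are integers. Here $s_k\equiv-c_A$ modulo $\ZZ$, where
$A$ is the component containing $a_k$ after the $k$-th edge is deleted from
the tree.

\begin{theorem}[Szenes \cite{Sz}; see also {\cite[Section 4]{ST}}]\label{t:sz}
Let $c$ be regular on $S$. Let $\Phi$ be a germ at $0$ of a meromorphic
function of the differences $w_i-w_j$, $i,j\in S$, with poles only on the
hyperplanes $w_i=w_j$. Totally order the two-element subsets of $S$, and
choose in each $A$ its earliest pair. Then, with $Y_k=w_{a_k}-w_{b_k}$, the sum
\[
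\sum_\tau\Res_{Y_1=0}\cdots\Res_{Y_{m-1}=0}
\frac{\Phi(w)\,e^{\langle\bd_\tau(c)-c,\,w\rangle}}{\prod_k(e^{Y_k}-1)}
\]
does not depend on the total order.
\end{theorem}

The trees occurring here are the no-broken-circuit bases, which form a
diagonal basis in the sense of \cite{Sz}. The summands do not depend on the
orientations of the pairs, or on the relative order of residues belonging to
disjoint sets.

\section{Flag fibrations and walls}

In this section we fix a type $p$, and fix $Q$ and $\eta$ as in
\eqref{e:class}, given by germs at $pu$. We put
\begin{equation}\label{e:B}
B_i=e^{\partial_iQ}\prod_{j\ne i}\frac{x_{ij}-u}{x_{ij}+u},\qquad
B^{\bd}=\prod_iB_i^{d_i},\qquad
W=u^{n-1}\prod_{i\ne j}x_{ij}(u+x_{ij}).
\end{equation}

It is convenient to describe parabolic bundles by filtrations \cite{Si}. Let
$(c_i)_{i\in A}$ be real numbers which are distinct modulo $\ZZ$. A parabolic
bundle with these weights is an increasing, right-continuous family
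$(E_s)_{s\in\RR}$ of bundles of rank $|A|$ with $E_{s+1}=E_s(o)$, which jumps by
length one at each $s\in c_i+\ZZ$. The jump at $c_i$ is the line $L_i$. The
parabolic degree is $\int_0^1\deg E_s\,ds$. In Section 2 we had $V=E_{c_1}$. In
general we use the $K$-theory class
\begin{equation}\label{e:V}
\VV=E_s-\sum_i\lfloor s-c_i\rfloor\,L_i\boxtimes\cO_o ,
\end{equation}
which is independent of $s$. Let $\sHom_\delta(E,E')$ be the sheaf of
meromorphic maps sending $E_s$ into $E'_{s+\delta}$ for all $s$.

\begin{lemma}\label{l:hom}
For families $E,E'$ with weights indexed by $j$ and $i$ respectively, we have
in $K$-theory
\[
\sHom_\delta(E,E')=\VV^\vee\otimes\VV'
+\sum_{i,j}\lfloor\delta+c_j-c_i\rfloor\,L_iL_j^{-1}\boxtimes\cO_o .
\]
\end{lemma}

\begin{proof}
By \eqref{e:V}, neither side changes when an integer is added to a weight. Now
move $\delta$ and the weights, keeping the underlying flags fixed. Both sides
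increase by $L_iL_j^{-1}\boxtimes\cO_o$ when $\delta+c_j-c_i$ increases through
an integer, and both are otherwise constant. So we may assume that the weights
are close to $0$ and $\delta=1/2$. Then both sides are
$\sHom(E_{1/4},E'_{1/4})$.
\end{proof}

The \emph{cells} of $S\subset\{1,\dots,n\}$ are the nonempty sets
$S\cap p^{-1}(\ell)$. Suppose that the weights in each cell are distinct modulo
$\ZZ$. A \emph{chain} on $S$ is a sum $E=\bigoplus E^\ell$ of parabolic bundles,
one for each cell, together with
\[
\phi\in\bigoplus_\ell H^0\big(\sHom_\delta(E^\ell,E^{\ell-1})\otimes K\big).
\]
Stability is tested on graded $\phi$-invariant subbundles. For $c$ regular on
$S$, let $X_S^\delta(c)$ be the moduli space of stable chains of parabolic
degree zero. We fix neither the determinant nor the degrees of the $E^\ell$.
If $p(S)$ is not an interval of integers, every chain decomposes and
$X^\delta_S(c)$ is empty.

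\begin{prop}\label{p:chains}
For rational weights and $\delta\ge1$, the stack of semistable chains of
parabolic degree zero is smooth and has a projective good quotient. Its
tangent complex has class
\begin{equation}\label{e:def}
-\sum_\ell R\pi_*\sHom_0(E^\ell,E^\ell)
+\sum_\ell R\pi_*\big(\sHom_\delta(E^\ell,E^{\ell-1})\otimes K\big).
\end{equation}
In particular $X_S^\delta(c)$ is smooth and projective for $c$ regular on $S$.
\end{prop}

\begin{proof}
For an integer $h\ge\delta$, a chain is a parabolic Higgs bundle with values in
$K(ho)$. It is semistable as a chain if and only if it is semistable as a Higgs
bundle, by uniqueness of the Harder--Narasimhan filtration. Yokogawa \cite{Y1}
constructs the moduli space of these Higgs bundles as a good quotient
$R/\!/G$, projective over the Hitchin base. Chains form closed subschemes of
the fixed loci in $R$ of finitely many one-parameter subgroups of
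$G\times\TT$, taken modulo their centralizers. By Luna's finiteness theorem
\cite{Lu}, their quotients are finite over the fibre of $R/\!/G$ above $0$. They
are therefore projective.

The deformation complex is the graded part of that in \cite{Y2}, which gives
\eqref{e:def}. By Serre duality, its obstruction space is dual to the space of
maps in $\bigoplus H^0(\sHom_{1-\delta-\epsilon}(E^{\ell-1},E^\ell))$ commuting
with $\phi$, for small $\epsilon>0$. Such a map goes from a semistable object of
slope $0$ to one of slope $1-\delta-\epsilon<0$, so it vanishes. Finally,
regular real weights may be replaced by nearby rational ones.
\end{proof}

Let $\Pi$ be a partition of $\{1,\dots,n\}$ into blocks, with $c$ regular on
each block, and put $X_\Pi=\prod_{S\in\Pi}X^\delta_S(c)$. Let
\[
\fz_\Pi=pu+\{\text{vectors constant on each block}\}\subset\ft .
\]
For $z\in\fz_\Pi$ near $pu$, we twist the universal chains formally, adding
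the scalar $z_i$ to the Chern roots of the cell containing $i$. Thus
$x_i=z_i+\text{nilpotent}$. We normalize by rational line bundles so that the
nilpotent parts sum to zero on each block. Let $E$ be the sum of the universal
chains, and put
\begin{equation}\label{e:Q}
P^\gamma=\int_CP(E_s)\gamma,\qquad
[Q]=\int_CQ(E_s)-\sum_i\lfloor s-c_i\rfloor\,\partial_iQ(x).
\end{equation}
At $s\in c_i+\ZZ$ the Chern character of the cell containing $i$ jumps by
$e^{x_i}\omega$, so $Q(E_s)$ jumps by $\partial_iQ(x)\,\omega$. Hence the classes
\eqref{e:Q} are independent of $s$.

Next consider
\[
\cT=-R\pi_*\End\VV+t\,R\pi_*(\End\VV\otimes K)+\sum_{i<j}L_iL_j^{-1}.
\]
Decomposing $\VV$ into cells writes $\cT$ as a sum of classes with scalar
weights $z_{ij}$ or $u+z_{ij}$. Let $\cN_\Pi$ be the sum of those whose weight
does not vanish identically on $\fz_\Pi$. Its equivariant Euler class is
invertible for general $z$. Put
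\[
\nu_\Pi=\prod_{\substack{i<j\\ \text{in one cell}}}(-1)^{\lfloor c_i-c_j\rfloor}
\prod_{\substack{i,j\text{ in one block}\\ p_j=p_i+1}}
(u+x_{ij})^{\lfloor\delta+c_j-c_i\rfloor}.
\]
Let $\varpi$ be $u^{g-1}$ times the pullback of the class of a point under
$\det E_s:X_\Pi\to\Pic C$.

\begin{definition}
A meromorphic germ $F$ at $pu$ is \emph{allowed for $\Pi$} if, for large
$\delta$, the function $\nu_\Pi F$ is holomorphic at general points of
$\fz_\Pi$. For such $F$ and $\delta$, put
\[
I_\Pi(c;F)=\int_{X_\Pi}\frac{\varpi\,(\nu_\Pi F)(x)\,\eta\,e^{[Q]}}{e(\cN_\Pi)} .
\]
This is a meromorphic germ on $\fz_\Pi$ at $pu$.
\end{definition}

The integral is independent of $\delta$. Indeed, for $\delta<\delta'$ the space
$X_S^\delta$ is the zero scheme in $X_S^{\delta'}$ of the image of $\phi$ in
$(\sHom_{\delta'}/\sHom_\delta)\otimes K$. It has the expected codimension by
\eqref{e:def}. By Lemma \ref{l:hom}, its class is the ratio of the two values
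of $\nu_\Pi$.

A function allowed for $\Pi$ is allowed for every refinement of $\Pi$, and
remains allowed after multiplication by any $B^{\bd}$.

We first evaluate the integral for the finest partition. Let $\mathbb J$ be
the kernel of the sum map $(\Pic^0C)^n\to\Pic^0C$. Let
$\zeta_i\in H^1(\mathbb J)\otimes H^1(C)$ be the first Chern class of the $i$-th
normalized Poincar\'e bundle, and put $\Theta_{ij}=-\frac12\int_C\zeta_i\zeta_j$.
Let $\eta(x)$ be obtained from $\eta$ by replacing each $P^\gamma$ by
$\sum_i\partial_iP(x)\int_C\zeta_i\gamma$. Define
\begin{equation}\label{e:J}
\cJ(x)=\int_{\mathbb J}\eta(x)\exp\Big(-\sum_{i,j}\Theta_{ij}\,\partial_i\log B_j\Big).
\end{equation}
This is a Gaussian integral in an exterior algebra. For $\eta=1$ it equals
$H^g$, where
\begin{equation}\label{e:H}
H=\det\big(-(\partial_i-\partial_n)\log(B_j/B_n)\big)_{1\le i,j<n}.
\end{equation}

\begin{lemma}\label{l:torus}
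If $\Pi$ consists of singletons and $\bd\in\ZZ^n$, then
$I_\Pi(\bd;F)=F\,\cJ\,B^{\bd}/(\Delta\,W^{g-1})$.
\end{lemma}

\begin{proof}
Here $X_\Pi=\prod\Pic^{d_i}C$, $x=z$, and $\VV=\bigoplus M_i$ with
$c_1(M_i)=x_i+\zeta_i+d_i\omega$. Taylor expansion gives $\eta=\eta(x)$ and
\[
[Q]=\sum_id_i\,\partial_iQ-\sum_{i,j}\Theta_{ij}\,\partial_i\partial_jQ .
\]
Fix $i<j$ and put $\theta=\Theta_{ii}+\Theta_{jj}-2\Theta_{ij}$. By
Grothendieck--Riemann--Roch,
\begin{align*}
e\big(R\pi_*M_iM_j^{-1}\big)&=x_{ij}^{\,d_i-d_j+1-g}\,e^{-\theta/x_{ij}},\\
e\big(t\,R\pi_*(M_iM_j^{-1}K)\big)&=(u+x_{ij})^{d_i-d_j+g-1}\,e^{-\theta/(u+x_{ij})}.
\end{align*}
So the pairs $(i,j)$ and $(j,i)$ together contribute
\[
\frac1{x_{ij}}\Big(\frac{x_{ij}-u}{x_{ij}+u}\Big)^{d_i-d_j}
\big(x_{ij}^2(x_{ij}^2-u^2)\big)^{1-g}\exp\frac{2u\,\theta}{u^2-x_{ij}^2}
\]
to $1/e(\cN_\Pi)$. The diagonal terms contribute $u^{n(1-g)}$. The class
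$\varpi$ multiplies by $u^{g-1}$ and restricts the integral to a translate of
$\mathbb J$. The product of these factors is the stated expression.
\end{proof}

The next three lemmas describe the dependence on $c$.

\begin{lemma}\label{l:hecke}
For $\mu\in\ZZ^n$ we have $I_\Pi(c+\mu;F)=I_\Pi(c;B^\mu F)$.
\end{lemma}

\begin{proof}
The moduli space and the classes $x_i$, $\eta$, $\varpi$ are unchanged. By
\eqref{e:Q}, $[Q]$ increases by $\sum\mu_i\partial_iQ$. By \eqref{e:V}, $\cT$
increases by $(t-1)\sum_{i,j}(\mu_i-\mu_j)L_iL_j^{-1}$. Consider the identity
\[
\prod_{i\ne j}\Big(\frac{x_{ij}}{u+x_{ij}}\Big)^{\mu_i-\mu_j}
=\prod_i\prod_{j\ne i}\Big(\frac{x_{ij}-u}{x_{ij}+u}\Big)^{\mu_i}.
\]
On the left, the linear factors which do not vanish on $\fz_\Pi$ give the
change in $1/e(\cN_\Pi)$. The remaining factors give the change in $\nu_\Pi$.
\end{proof}

In the set of $c$ with $c_S\in\ZZ$ for all $S\in\Pi$, a \emph{wall} is a
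hyperplane on which $c_A$ is an integer, for a nonempty proper subset $A$ of a
block. The components of the complement are the \emph{chambers}.

\begin{lemma}\label{l:flag}
The integral $I_\Pi(c;F)$ depends only on the chamber of $c$. If $\sigma$
transposes two elements of a cell, then
$I_\Pi(\sigma c;\sigma F)=-I_\Pi(c;F)$.
\end{lemma}

\begin{proof}
Work near a point $c^0$ of a chamber, and choose $\delta$ so that no
$\delta+c^0_j-c^0_i$ is an integer. If the weights in each cell are distinct
modulo $\ZZ$ at $c^0$, then the space and the integrand are locally constant.

It remains to cross a general point $c^0$ of a hyperplane $c_i-c_j\in\ZZ$, with
$i,j$ in one cell. At $c^0$ the two jumps merge into a jump $U$ of length two.
There are no strictly semistable chains, since $c^0$ is on no wall. Hence on
both sides $X_\Pi$ is the flag bundle $\PP(U)$ over the moduli space at $c^0$.
On one side $L_i$ is the quotient line and $L_j$ is the subline, and on the
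other side they are exchanged.

Taking $s$ general in \eqref{e:V} and \eqref{e:Q}, we see that the two
integrands are $G(x_i,x_j)$ and $-G(x_i,x_j)$, for a single polynomial $G$ with
coefficients pulled back from the base. The minus sign comes from $\nu_\Pi$.
The integral of $G(x_i,x_j)$ along the fibre is
\[
\pm\frac{G(x_i,x_j)-G(x_j,x_i)}{x_i-x_j},
\]
with the plus sign when $L_i$ is the quotient. So the two integrals agree.

For the last assertion, relabel the weights. The sign in $\nu_\Pi$ is a
product of factors $\operatorname{sgn}\sin\pi(c_i-c_j)$ and is reversed by
$\sigma$. Apart from $F$, all other factors are symmetric within each cell.
\end{proof}

Suppose that $\Pi'$ is obtained from $\Pi$ by cutting a block $S$ into $S'$ and
$S''$. Define
\begin{equation}\label{e:v}
v=\frac{|S''|}{|S|}\sum_{i\in S'}e_i-\frac{|S'|}{|S|}\sum_{i\in S''}e_i,
\end{equation}
so that $\fz_{\Pi'}=\fz_\Pi+\CC v$.

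\begin{lemma}\label{l:wall}
Let $c^0$ be a general point of a wall $c_{S'}\in\ZZ$. Let $c^\pm$ be nearby
points with $c^-_{S'}<c^0_{S'}<c^+_{S'}$. Then, for $F$ allowed for $\Pi$ and
general $z\in\fz_\Pi$,
\[
I_\Pi(c^+;F)(z)-I_\Pi(c^-;F)(z)=\Res_{y=0}I_{\Pi'}(c^0;F)(z+yv).
\]
\end{lemma}

\begin{proof}
We suppress the other blocks, which are unaffected.

Suppose first that $S$ is not a single cell with two elements. Then we may take
$c^0$ rational on $S$, with the weights in each cell distinct modulo $\ZZ$.
Choose $\delta$ as in the previous proof. Let $\mathfrak X$ be the stack of
$c^0$-semistable chains, with the scalar automorphisms removed. The only
nonempty proper subsets of $S$ with integral sum are $S'$ and $S''$. So the
strictly polystable chains are the sums $E'\oplus E''$ of stable chains on $S'$
and $S''$, and these summands are not isomorphic.

Proposition \ref{p:vgit} therefore applies, with
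$Z=X^\delta_{S'}(c^0)\times X^\delta_{S''}(c^0)$ and $L=L_aL_b^{-1}$ for any
$a\in S'$, $b\in S''$. At $c^+$ the summand $E'$ has negative parabolic degree.
The extensions which become stable are then the nonsplit ones with subobject
$E'$. Their classes have weight $+1$, so $X_\pm=X_S^\delta(c^\pm)$.

The normal bundle $N$ is the part of \eqref{e:def} which mixes $E'$ and $E''$.
For $c_i-c_j\notin\ZZ$ we have
\[
x_{ij}^{\lfloor c_j-c_i\rfloor}\,x_{ji}^{\lfloor c_i-c_j\rfloor}
=(-1)^{\lfloor c_i-c_j\rfloor}/x_{ij}.
\]
Together with Lemma \ref{l:hom}, this gives
\[
\frac{\nu_\Pi}{e(\cN_\Pi)\,e(N)}=\frac{\nu_{\Pi'}}{e(\cN_{\Pi'})}.
\]
Take for $y$ the difference between the averages of $x_i-z_i$ over $S'$ and
over $S''$. The classes on $\mathfrak X$ then restrict to those defined by
$\Pi'$ at $z+yv$, and the formula follows.

Now let $S=\{i,j\}$ be a cell. As in the rank two case of \cite{ST}, we add a
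second flag. Exchanging $S'$ and $S''$ changes the sign of both sides, so we
may assume that $S'=\{i\}$ and $i<j$. By Lemma \ref{l:hecke} we may assume that
$c_i^0=c_j^0=0$.

Both moduli spaces are then the space $\mathcal P$ of pairs $(V,\Lambda_1)$,
where $V$ is semistable of rank two and degree zero, and $\Lambda_1\subset V_o$
is a line contained in no line subbundle of degree zero. Put
$y_1=c_1(\Lambda_1^{-1}\otimes V_o/\Lambda_1)$. Omitting the sign
$(-1)^{\lfloor c_i-c_j\rfloor}$, the integrand is a polynomial $G(x_{ij})$ with
coefficients pulled back from the stack of bundles $V$. Hence the left side is
$\int_{\mathcal P}\big(G(y_1)+G(-y_1)\big)$.

Let $\mathfrak X$ be the stack, modulo scalars, of triples
$(V,\Lambda_1,\Lambda_2)$ where $V$ is as above and no line subbundle of degree
zero contains both lines. This is the semistable locus for two equal small
weights. Its strictly polystable points have $V=M_i\oplus M_j$,
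$\Lambda_1=M_j|_o$ and $\Lambda_2=M_i|_o$. Thus
\[
Z=(\Pic^0C)^2,\qquad y_1=y=-y_2\ \text{ on }Z,\qquad
e(N)=-y\,e(\cN_{\Pi'}-\cN_\Pi),
\]
where $y_2$ is defined like $y_1$. The quotients $X_+$ and $X_-$ are
$\PP^1$-bundles over $\mathcal P$, by forgetting $\Lambda_2$ and $\Lambda_1$
respectively.

Apply Proposition \ref{p:vgit} to $\frac12(y_2-y_1)G(y_1)$. The class
$y_1^2=y_2^2$ is pulled back from the stack of bundles, so the two fibre
integrals are $G(y_1)$ and $-G(-y_2)$. The restriction to $Z$ is $-yG(y)$. This
gives the formula.
\end{proof}

\section{Application to the residue formula}

\subsection{The residue formula for $\cH(c)$}

\begin{definition}
Given a type $p$, order the indices by decreasing $p_i$, and by increasing $i$
when $p_i$ is the same. In each subset choose as $(a,b)$ its first and last
elements. Let $\cS_p(S)$ be the set of splittings of $S$ for this choice in
which $p(A)$ is an interval for every set $A$ that occurs. Put
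$\cS_p=\cS_p(\{1,\dots,n\})$. For a splitting $\tau$ put
\[
D_\tau=\prod_k\Big(\frac{B_{a_k}}{B_{b_k}}-1\Big).
\]
For $\tau\in\cS_p$ put
\[
Y_k=x_{a_k}-x_{b_k}-(p_{a_k}-p_{b_k})u,\qquad
\Res_{p,\tau}=\Res_{Y_1=0}\cdots\Res_{Y_{n-1}=0}.
\]
\end{definition}

The residue in $Y_{n-1}$ is taken first, with the other variables general. We
have $|\cS_p|\le(n-1)!$ by induction, since
$\sum_{k=1}^{n-1}\binom{n-2}{k-1}(k-1)!\,(n-k-1)!=(n-1)!$.

We call $Q$ \emph{nondegenerate} at $pu$ if, whenever $i\ne j$ lie in a block
$S$ of a partition $\Pi$ and $p$ is constant on $S$, the function
\begin{equation}\label{e:nd}
\partial_i\log\frac{B_i}{B_j}\Big|_{\fz_\Pi}
=\partial_i(\partial_i-\partial_j)Q-\frac{2|S|}u
+\sum_{l\notin S}\frac{2u}{x_{il}^2-u^2}
\end{equation}
is not identically zero.

This is automatic if $Q$ is symmetric and holomorphic near $0$, and $u$ is
small. Indeed, evaluate \eqref{e:nd} at $u(p+w)$, where $w$ is a fixed vector
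constant on the blocks, with large differences between blocks. The result has
a pole at $u=0$. Also, for any germ $Q$, the germ
$Q-\frac\kappa2\sum(x_i-\bar x)^2$ is nondegenerate for all but finitely many
$\kappa$.

\begin{theorem}\label{t:par}
Let $F$, $Q$ and the functions $P$ in $\eta$ be holomorphic near $0\in\ft$, with
$Q$ and the $P$ symmetric. Define $\bd_\tau$, $B$, $W$ and $\cJ$ by \eqref{e:d},
\eqref{e:B} and \eqref{e:J}. Then for small $u\ne0$,
\begin{equation}\label{e:main}
\int_{\cH(c)}F\,\eta\,e^{[Q]}
=\sum_p\sum_{\tau\in\cS_p}\Res_{p,\tau}
\frac{F\,\cJ\,B^{\bd_\tau(c)}}
{W^{g-1}\,D_\tau\,\prod_{i<j}x_{ij}(u-x_{ij})} .
\end{equation}
The terms with a given $p$ add up to the contribution of $\cH(c)^p$. This last
statement holds for any $u\ne0$ and any germs at $pu$ as in Section 2, provided
that $Q$ is nondegenerate.
\end{theorem}

The integral of a polynomial class is a Laurent polynomial in $u$, so nothing
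is lost by taking $u$ small. We prove the theorem by breaking up one block at
a time.

Let $S$ be a block of $\Pi$ with $m$ elements, and let $\Pi^S$ be obtained by
breaking $S$ into singletons. A splitting $\tau$ of $S$ gives vectors
$v_1,\dots,v_{m-1}$ by \eqref{e:v}. For a meromorphic germ $G$ on $\fz_{\Pi^S}$
and general $z\in\fz_\Pi$, write
\[
(\Res_\tau G)(z)=\Res_{y_1=0}\cdots\Res_{y_{m-1}=0}\,G\Big(z+\sum_ky_kv_k\Big).
\]
The linear form $x_{a_k}-x_{b_k}$ vanishes on $v_j$ for $j<k$ and equals one on
$v_k$. So $Y_k$ is $y_k$ plus a linear combination of $y_{k+1},\dots,y_{m-1}$,
and the iterated residue may equally be taken in the variables $Y_k$.

\begin{prop}\label{p:block}
Let $Q$ be nondegenerate, let $c$ be regular on each block of $\Pi$, and let $F$
be allowed for $\Pi$. Then each $F/D_\tau$ is allowed for $\Pi^S$, and
\begin{equation}\label{e:block}
I_\Pi(c;F)=\sum_{\tau\in\cS_p(S)}\Res_\tau I_{\Pi^S}\big(\bd_\tau(c);F/D_\tau\big).
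\end{equation}
\end{prop}

\begin{proof}
We use induction on $m$, for all $\Pi$ and $F$ simultaneously. The case $m=1$
is trivial. If $p(S)$ is not an interval, both sides vanish. Both sides depend
only on the chamber of $c$, so we may take $c$ general.

\medskip\noindent\emph{Case 1: $p$ is not constant on $S$.}
Let $a$ and $b$ be the first and last elements of $S$. We have
\[
\frac{B_a}{B_b}=e^{\partial_aQ-\partial_bQ}
\prod_{j\ne a}\frac{x_{aj}-u}{x_{aj}+u}\,
\prod_{j\ne b}\frac{x_{jb}-u}{x_{jb}+u}.
\]
For $j\in S$, both $x_{aj}$ and $x_{jb}$ are nonnegative multiples of $u$ on
$\fz_\Pi$. For $j\notin S$ they are not constant there. Hence no denominator
vanishes at a general point of $\fz_\Pi$. Some $j\in S$ has $p_j=p_a-1$, so
$B_a/B_b$ vanishes on $\fz_\Pi$. It follows that $F_1=F/(B_a/B_b-1)$ is allowed
for $\Pi$. By Lemma \ref{l:hecke},
\[
I_\Pi(c;F)=I_\Pi(c+e_a-e_b;F_1)-I_\Pi(c;F_1).
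\]
The segment from $c$ to $c+e_a-e_b$ crosses exactly one wall for each
decomposition $S=S'\sqcup S''$ with $a\in S'$ and $b\in S''$, and no other walls.
It does so at a general point $c^0=c+s(e_a-e_b)$ of the wall, with $0<s<1$. By
Lemmas \ref{l:flag} and \ref{l:wall},
\[
I_\Pi(c;F)(z)=\sum_{S',S''}\Res_{y=0}I_{\Pi'}(c^0;F_1)(z+yv).
\]
Apply the inductive hypothesis to $S'$ and then to $S''$. Splittings of $S'$
and $S''$ combine to give the splittings $\tau$ of $S$ with first cut
$(S',S'')$. The resulting lattice point is $\bd_\tau(c)$, by the uniqueness in
\eqref{e:d}. This proves \eqref{e:block}.

\medskip\noindent\emph{Case 2: $p$ is constant on $S$.}
Near a general $z\in\fz_\Pi$, the functions $B_i$ for $i\in S$ are holomorphic
and invertible, and are permuted by the permutations of $S$. By nondegeneracy,
\begin{equation}\label{e:unit}
B_i/B_j-1=x_{ij}\cdot(\text{a unit}),\qquad i,j\in S.
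\end{equation}
In particular $F/D_\tau$ is allowed for $\Pi^S$. Denote the right side of
\eqref{e:block} by $R(c;F)$. Its splittings are those of Theorem \ref{t:sz} for
an ordering of the pairs by decreasing $|a-b|$.

We claim that every ordering of the pairs gives the same $R(c;F)$. Fix one
$\bd^0$, integral on $S$ and equal to $c$ outside $S$, with $\bd^0_S=c_S$. By
Lemma \ref{l:hecke}, $R(c;F)(z)$ is the integral over $X_{\Pi^S}$ of
\[
\sum_\tau\Res_\tau\big(\Phi\,B^{\bd_\tau(c)-\bd^0}/D_\tau\big).
\]
Here $\Phi$ is independent of $\tau$. It is a cohomology-valued meromorphic germ
in the $x_{ij}$, $i,j\in S$, with poles only on the hyperplanes $x_i=x_j$. The
functions $B_i$ also involve the nilpotent classes $x_l-z_l$ for $l\notin S$. We
may treat these as small complex parameters and expand in them afterwards.

Substitute $w_i-w_j=\log(B_i/B_j)$. By \eqref{e:unit}, this is a local change of
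coordinates which multiplies each $x_{ij}$ by a unit. It therefore preserves
each iterated residue, after inserting a Jacobian which is independent of
$\tau$. The claim now follows from Theorem \ref{t:sz}.

Next we compute the jump of $R$ across a wall $c_{S'}\in\ZZ$, where
$S=S'\sqcup S''$. Order the pairs so that those meeting both $S'$ and $S''$ come
first, followed by the others in their original order. Let $(a,b)$ be the
first pair, with $a\in S'$. The vector $\bd_\tau(c)$ jumps only if deleting some
edge of the tree leaves the components $S'$ and $S''$. That edge must be
$(a,b)$, so this happens exactly when the first cut is $(S',S'')$. In that case
\[
\bd_\tau(c^+)=\bd_\tau(c^-)+e_a-e_b,
\]
and $\bd_\tau(c^-)$ is the lattice point obtained from $c^0$ and the splittings
of $S'$ and $S''$. By Lemma \ref{l:hecke}, taking the difference cancels the
factor $B_a/B_b-1$ of $D_\tau$. The inductive hypothesis for $S'$ and $S''$ then
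gives
\[
R(c^+;F)(z)-R(c^-;F)(z)=\Res_{y=0}I_{\Pi'}(c^0;F)(z+yv).
\]
By Lemma \ref{l:wall}, the difference $\mathcal E(F)=I_\Pi(c;F)-R(c;F)$ is
therefore unchanged when the weights in $S$ vary with their sum fixed.

Choose $i\ne j$ in $S$, and let $\sigma$ be their transposition. For both
$I_\Pi$ and $R$, adding $e_i-e_j$ to $c$ has the same effect as multiplying $F$
by $B_i/B_j$. So $\mathcal E((B_i/B_j-1)F)=0$ for every allowed $F$. By
\eqref{e:unit}, $\mathcal E$ vanishes on $x_{ij}$ times any allowed function. In
particular $\mathcal E(F)=\mathcal E(\sigma F)$.

On the other hand, relabelling by $\sigma$ changes the sign of
$e(\cN_{\Pi^S})$, through the factors $x_{kl}$ with $k<l$. It also changes the
ordering of the pairs, which by the claim does not matter. Hence
$R(\sigma c;\sigma F)=-R(c;F)$. With Lemma \ref{l:flag} this gives
$\mathcal E(\sigma F)=-\mathcal E(F)$. Thus $\mathcal E=0$.
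\end{proof}

Write $I$ for $I_\Pi$ when $\Pi$ has one block, so that $\fz_\Pi=\{pu\}$.
Proposition \ref{p:block} and Lemma \ref{l:torus} give
\begin{equation}\label{e:I}
I(c;F)=\sum_{\tau\in\cS_p}\Res_{p,\tau}
\frac{F\,\cJ\,B^{\bd_\tau(c)}}{\Delta\,W^{g-1}\,D_\tau}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:par}]
Strongly parabolic Higgs fields are the sections of
$\sHom_{\delta_0}(E,E)\otimes K$, where $\delta_0$ is slightly less than $1$. So
$\cH(c)^p$ is a fibre of the determinant map on $X^{\delta_0}(c)$. This map is a
smooth fibration, since $\Pic^0C$ acts by tensor product. Here $\VV=V$, and
Theorem \ref{t:mod} and Lemma \ref{l:hom} give
\begin{equation}\label{e:T}
T\cH(c)=\cT+t\sum_{i<j}L_jL_i^{-1}-(g-1)(1+t),
\end{equation}
where the last term removes the trace.

The fixed part of \eqref{e:T} shows that $X^{\delta_0}(c)$ is smooth of the
expected dimension. Hence the argument for independence of $\delta$ applies to
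$\delta_0$ as well. For this value of $\delta$,
\[
\nu_\Pi=\prod_{\substack{i<j\\ p_i=p_j+1}}(u-x_{ij}),\qquad
e(N^p)=u^{1-g}\,e(\cN_\Pi)\prod_{\substack{i<j\\ p_i\ne p_j+1}}(u-x_{ij}).
\]
The contribution of $\cH(c)^p$ is therefore
$I\big(c;F/\prod_{i<j}(u-x_{ij})\big)$. Now apply \eqref{e:I} and sum over $p$.
\end{proof}

\subsection{The residue formula for $\cH(n,d)$}

Let $d$ be coprime to $n$, so that $c^*=(d/n,\dots,d/n)$ is regular on
$\{1,\dots,n\}$. For a type $p$ put $p!=\prod_\ell|p^{-1}(\ell)|!$.

\begin{theorem}\label{t:cop}
Under the hypotheses of Theorem \ref{t:par}, with $F$ symmetric,
\[
\int_{\cH(n,d)}F\,\eta\,e^{[Q]}
=\sum_{p_1\ge\dots\ge p_n}\frac1{p!}\sum_{\tau\in\cS_p}\Res_{p,\tau}
\frac{F\,\cJ\,B^{\bd_\tau(c^*)}}{W^{g-1}\,D_\tau}.
\]
The terms with a given $p$ add up to the contribution of the fixed points with
$\operatorname{rk}V^\ell=|p^{-1}(\ell)|$.
\end{theorem}

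\begin{proof}
As in \cite{J}, we integrate along the bundle $\mathrm{Fl}\to\cH(n,d)$ of full
flags in $V_o$. Take $c_1>\dots>c_n$ close to $c^*$ with sum $d$. Parabolic
stability is then stability of the underlying Higgs bundle, and
$\sHom_{1/2}(E,E)=\End V$. So the fixed locus $\mathrm{Fl}^p$ of type $p$ is a
fibre of the determinant map on $X^{1/2}(c)$. We have
$T\mathrm{Fl}=\cT-(g-1)(1+t)$, and $\nu_\Pi=1$ for $\delta=1/2$. As in the
previous proof, the contribution of $\mathrm{Fl}^p$ to the integral of
$\Delta F\eta e^{[Q]}$ is $I(c;\Delta F)$.

Now $\Delta$ is the Euler class of the vertical tangent bundle of
$\mathrm{Fl}$. Its moving part cancels the vertical part of the normal bundle
of $\mathrm{Fl}^p$. The fibre of $\mathrm{Fl}^p$ over the fixed locus of
$\cH(n,d)$ is the product of the flag varieties of the $V^\ell_o$. The fixed
part of $\Delta$ integrates over this fibre to its Euler characteristic $p!$.
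So the required contribution is $I(c;\Delta F)/p!$, and \eqref{e:I} completes
the proof.
\end{proof}

\begin{rem}
Take $n=g=2$, $d=1$, $F=\eta=1$ and $Q=0$. With $y=x_{12}$, the function in
Theorem \ref{t:cop} is $-16/\big(y^3(u^2-y^2)^2\big)$. Half its residue at $0$ is
$-16u^{-6}$. This agrees with a direct computation on the moduli space of
stable bundles, which is an intersection of two quadrics in $\PP^5$. Its
residue at $u$ is $16u^{-6}$. The total is zero, as it must be, since the
Hitchin map is proper with fibres of positive dimension.
\end{rem}

\subsection{The residue formula for Verlinde numbers and fixed loci}

\begin{lemma}\label{l:mult}
Let $\psi$ be holomorphic and nonzero near the points $ju$, $j\in\ZZ$,
$|j|\le n$, with $\psi(0)=1$. Put $\varphi(w)=w/\psi(w)$. Inserting the
multiplicative class $\psi(T\cH(c))$ in the contribution of $\cH(c)^p$ changes
\eqref{e:main} as follows, provided that the new functions $B_i$ satisfy the
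nondegeneracy condition. Every linear factor $w$ of $W$ and of
$\prod_{i<j}x_{ij}(u-x_{ij})$, including $u$, is replaced by $\varphi(w)$, and
\[
B_i=e^{\partial_iQ}\prod_{j\ne i}
\frac{\varphi(x_{ij})\,\varphi(u+x_{ji})}{\varphi(x_{ji})\,\varphi(u+x_{ij})}.
\]
\end{lemma}

\begin{proof}
Choose a germ $\Psi$ with $\Psi'=\log\psi$. By \eqref{e:T} and
Grothendieck--Riemann--Roch, $\psi(T\cH(c))=F_0\,e^{[Q_0]}$, where
\begin{align*}
Q_0&=\sum_{i\ne j}\big(\Psi(u+x_{ij})-\Psi(x_{ij})\big),\\
F_0&=\Big(\psi(u)^{n-1}\prod_{i\ne j}\psi(x_{ij})\psi(u+x_{ij})\Big)^{g-1}
\prod_{i<j}\psi(x_{ij})\psi(u-x_{ij}).
\end{align*}
Apply Theorem \ref{t:par} to $FF_0$ and $Q+Q_0$.
\end{proof}

Let $\sum c_i=0$. For $k\in\ZZ$ and $\lambda\in\ZZ^n$ with $\sum\lambda_i=0$, put
\[
\mathcal L(k;\lambda)=(\det R\pi_*V)^{-k}\otimes(\det V_o)^{k(1-g)}
\otimes\bigotimes_iL_i^{\lambda_i}.
\]
Write $t=e^u$, and let $\chi_t$ be the equivariant Euler characteristic, defined
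by localization. It is a rational function of $t$.

\begin{theorem}\label{t:ver}
Put
\begin{align*}
B_i&=(-1)^{n-1}e^{-(k+n)(x_i-\bar x)}\prod_{j\ne i}
\frac{1-t^{-1}e^{x_{ij}}}{1-t^{-1}e^{x_{ji}}},\\
W&=(1-t^{-1})^{n-1}\prod_{i\ne j}(1-e^{x_{ij}})(1-t^{-1}e^{x_{ij}}),
\end{align*}
and form $D_\tau$ and the determinant $H$ of \eqref{e:H} from these $B_i$. Then,
for every $n$ and small $u\ne0$,
\[
\chi_t\big(\cH(c),\mathcal L(k;\lambda)\big)
=\sum_p\sum_{\tau\in\cS_p}\Res_{p,\tau}
\frac{e^{\langle\lambda,x\rangle}\,H^g\,B^{\bd_\tau(c)}}
{W^{g-1}\,D_\tau\,\prod_{i<j}(1-e^{-x_{ij}})(1-t^{-1}e^{x_{ij}})} .
\]
The terms with a given $p$ add up to the contribution of $\cH(c)^p$.
\end{theorem}

\begin{proof}
The left side is $\int\ch\mathcal L(k;\lambda)\,\mathrm{Td}(\cH(c))$. We have
$c_1(\mathcal L(k;\lambda))=\langle\lambda,x\rangle+[Q]$ with
$Q=-\frac k2\sum(x_i-\bar x)^2$. Apply Lemma \ref{l:mult} with
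$\varphi(w)=1-e^{-w}$. The second derivatives of $Q+Q_0$ remain bounded near
$x=0$ as $u\to0$, so nondegeneracy follows as after \eqref{e:nd}.
\end{proof}

For $n=2$ this is Theorem 1.1 of \cite{Tr}. If $V_\rho$ is the bundle
associated with a representation $\rho$, then
$\ch R\pi_*(V_\rho\otimes K^{1/2})$ is $[\chi_\rho]$ times an exponential in $x$
determined by the normalization of $V$. Here $\chi_\rho$ is the character of
$\rho$ on $SL(n)$. Adding $\sum s_\rho\chi_\rho$ to $Q$ and differentiating in the
$s_\rho$ thus gives the Euler characteristic twisted by any product of these
classes.

\begin{theorem}\label{t:fix}
The integral $\int_{\cH(c)^p}F\,\eta\,e^{[Q]}$ over the projective variety
$\cH(c)^p$, with no normal bundle factor, is given by the terms of type $p$ in
\eqref{e:main}, modified as follows. Write
\[
B_i=e^{\partial_iQ}\prod_{j\ne i}\frac{x_{ij}(u+x_{ji})}{x_{ji}(u+x_{ij})},
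\]
and delete from $B_i$, $W$ and $\prod_{i<j}x_{ij}(u-x_{ij})$ every linear factor
which does not vanish at $pu$. This holds whenever the modified $B_i$ are
nondegenerate. In particular, it holds after replacing any $Q$ by
$Q-\frac\kappa2\sum(x_i-\bar x)^2$, for all but finitely many $\kappa$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:mult} with $\psi(w)=1$ near $0$ and $\psi(w)=w$ near the
nonzero multiples of $u$. Then $\psi(T\cH(c))=e(N^p)$ on $\cH(c)^p$.
\end{proof}

The integral is holomorphic in $\kappa$, so it is determined at the excluded
values as well. Adding $\sum_is_{p_i}(x_i-\bar x)$ to $Q$ multiplies the
integrand by
\[
\exp\sum_\ell s_\ell\Big(\deg V^\ell-\frac{\operatorname{rk}V^\ell}n\deg V\Big).
\]
Theorem \ref{t:fix} therefore gives the intersection numbers separately for
each choice of the degrees of the $V^\ell$.

\begin{thebibliography}{99}
\bibitem{AGP} J.E. Andersen, S. Gukov, D. Pei, The Verlinde formula for Higgs
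bundles, arXiv:1608.01761.
\bibitem{CHS} S.M. Chiarello, T. Hausel, A. Szenes, An enumerative approach to
$P=W$, arXiv:2002.08929.
\bibitem{GK} V. Guillemin, J. Kalkman, The Jeffrey--Kirwan localization theorem
and residue operations in equivariant cohomology, \emph{J. Reine Angew. Math.}
\textbf{470} (1996) 123--142.
\bibitem{GP} S. Gukov, D. Pei, Equivariant Verlinde formula from fivebranes and
vortices, \emph{Commun. Math. Phys.} \textbf{355} (2017) 1--50.
\bibitem{HL} D. Halpern-Leistner, The equivariant Verlinde formula on the moduli
of Higgs bundles, arXiv:1608.01754.
\bibitem{J} L.C. Jeffrey, The Verlinde formula for parabolic bundles,
\emph{J. London Math. Soc.} \textbf{63} (2001) 754--768.
\bibitem{JK} L.C. Jeffrey, F.C. Kirwan, Intersection theory on moduli spaces of
holomorphic bundles of arbitrary rank on a Riemann surface, \emph{Ann. of Math.}
\textbf{148} (1998) 109--196.
\bibitem{Lu} D. Luna, Adh\'erences d'orbite et invariants, \emph{Invent. Math.}
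\textbf{29} (1975) 231--238.
\bibitem{MNS} G. Moore, N. Nekrasov, S. Shatashvili, Integrating over Higgs
branches, \emph{Commun. Math. Phys.} \textbf{209} (2000) 97--121.
\bibitem{Mo} M. Moreira, On the intersection theory of moduli spaces of
parabolic bundles, arXiv:2503.08898.
\bibitem{N} N. Nitsure, Moduli space of semistable pairs on a curve,
\emph{Proc. London Math. Soc.} \textbf{62} (1991) 275--300.
\bibitem{Si} C.T. Simpson, Harmonic bundles on noncompact curves,
\emph{J. Amer. Math. Soc.} \textbf{3} (1990) 713--770.
\bibitem{Sz} A. Szenes, Iterated residues and multiple Bernoulli polynomials,
\emph{Internat. Math. Res. Notices} (1998), no. 18, 937--956.
\bibitem{ST} A. Szenes, O. Trapeznikova, The parabolic Verlinde formula:
iterated residues and wall-crossings, \emph{Geom. Topol.} \textbf{28} (2024).
\bibitem{TW} C. Teleman, C.T. Woodward, The index formula for the moduli of
$G$-bundles on a curve, \emph{Ann. of Math.} \textbf{170} (2009) 495--527.
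\bibitem{Th} M. Thaddeus, Geometric invariant theory and flips,
\emph{J. Amer. Math. Soc.} \textbf{9} (1996) 691--723.
\bibitem{Tr} O. Trapeznikova, Residue formulas for equivariant Euler
characteristics on parabolic $\mathrm{SL}_2$- and $\mathrm{SL}_3$-Higgs moduli
spaces, arXiv:2611.39075.
\bibitem{W} E. Witten, Two dimensional gauge theories revisited,
\emph{J. Geom. Phys.} \textbf{9} (1992) 303--368.
\bibitem{Y1} K. Yokogawa, Compactification of moduli of parabolic sheaves and
moduli of parabolic Higgs sheaves, \emph{J. Math. Kyoto Univ.} \textbf{33}
(1993) 451--504.
\bibitem{Y2} K. Yokogawa, Infinitesimal deformation of parabolic Higgs sheaves,
\emph{Internat. J. Math.} \textbf{6} (1995) 125--148.
\end{thebibliography}
\end{document}
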